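\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\calG{\mathcal G}
\def\calL{\mathcal L}
\def\calW{\mathcal W}
\def\om{\omega}
\def\Om{\Omega}
\def\La{\Lambda}
\def\de{\delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{BK-type inequalities for convex interactions and primitive lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Gandolfi proved the BK inequality for increasing events in the antiferromagnetic Curie--Weiss
model, and in its three-body version under the negative lattice condition.

We consider all integer-valued systems whose energy is a sum of convex functions of integer linear forms in the
spins, some of which may be summed out. We determine the families of forms for which the BK inequality holds
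whatever the convex functions are. The criterion is a sign condition on the primitive vectors of a lattice, and it
is the same as the criterion for pairwise negative correlations. It gives the BK inequality for hierarchical
antiferromagnets with arbitrary convex block energies, and for the flows into a vertex of any network with
log-concave edge weights. It also leads to a description of all Ising couplings that are BK at every temperature
and in every field.

These results come from one inequality for arbitrary events on an arbitrary lattice, which also contains Reimer's
theorem and the cluster-disjointness inequality for the Ising ferromagnet. Its proof combines an optimal transport
potential with a dimension count.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Definitions, background and overview}

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. Let $S$ be a finite set. For $\om\in S^n$ and $K\subset[n]$,
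the cylinder $[\om]_K$ consists of the configurations that coincide with $\om$ on $K$. The disjoint occurrence of
$A,B\subset S^n$ is the event
$$A\square B=\{\om : [\om]_K\subset A \text{ and } [\om]_L\subset B \text{ for some disjoint } K,L\subset[n]\}.$$
The following theorem is due to van den Berg and Kesten \cite{BK85} for increasing events and to Reimer \cite{R00}
in general.

\begin{thm}\label{bkr}
If $\mu$ is a product measure on $S^n$ and $A,B\subset S^n$, then
\begin{equation}\label{bk}
\mu(A\square B)\le\mu(A)\,\mu(B).
\end{equation}
\end{thm}

If $S\subset\Z$, we call $\mu$ a {\em BK measure} when \eqref{bk} holds for all $A$ and $B$ that are increasing in
the coordinatewise order. Asking for this only when $A$ and $B$ depend on two fixed disjoint sets of coordinates
gives {\em negative association}, a strictly weaker property \cite{M10}.

Van den Berg and Jonasson \cite{BJ12} showed that a uniformly chosen subset of given size is BK. This is a limiting
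case of the following result, which is our starting point.

\begin{thm}\label{bg} {\em [van den Berg and Gandolfi \cite{BG13}]}
For $J\le0$ and $h_1,\dots,h_n\in\R$, the measure on $\{-1,+1\}^n$ proportional to
$\exp(J\sum_{i<j}\sigma_i\sigma_j+\sum_i h_i\sigma_i)$ is BK.
\end{thm}

The same paper treats the Curie--Weiss model with a three-body term, in a constant field and under the negative
lattice condition, and raises the question of interactions of higher order. Further BK measures were found by
Jonasson \cite{J13} (pivotal sampling) and M\'esz\'aros \cite{Me20} (random matchings of bipartite graphs).
The method of \cite{BG13}, continued in \cite{Ga18}, conditions two independent samples on their sum, writes the
resulting `folded' measure as a mixture of product measures, and then applies the main lemma of \cite{R00}.

We use a different method, which needs neither foldings nor Theorem \ref{bkr}. The results are stated in Section
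\ref{sect-results}. We begin with the models closest to Theorem \ref{bg}, and then give the main result, Theorem
\ref{criterion}, which is a necessary and sufficient condition for general convex interactions. In Section
\ref{sect-general} we state and prove an abstract inequality, Theorem \ref{general}. Sections \ref{sect-lattice}
and \ref{sect-networks} deduce the other theorems from it.

\subsection{Extensions of Theorems \ref{bkr} and \ref{bg}}\label{sect-results}

Throughout, a {\em weight} is a function $\phi:\Z\to[0,\infty)$ whose support is a non-empty finite interval, and
which satisfies $\phi(m)^2\ge\phi(m-1)\phi(m+1)$ for all $m$. Thus $-\log\phi$ is a convex energy, possibly with hard
walls. The letter $Z$ denotes a normalizing constant, which is always assumed to be positive.

\subsubsection{Hierarchical antiferromagnets}

Let $d\ge1$, and let $\calL$ be a family of non-empty subsets of $[n]$ that contains the singletons. Given weights
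$\phi_W$, $W\in\calL$, put
\begin{equation}\label{lam-def}
\mu(\om)=\frac1Z\prod_{W\in\calL}\phi_W\Big(\sum_{i\in W}\om_i\Big),\qquad \om\in\{0,\dots,d\}^n .
\end{equation}
External fields can be absorbed in the weights of the singletons. The family $\calL$ is {\em laminar} if any two of
its members are disjoint or nested.

\begin{thm}\label{laminar}
The measure \eqref{lam-def} is BK for every choice of the weights if and only if $\calL$ is laminar.
\end{thm}

\noindent{\bf Remarks:}
{\em (i) Take $d=1$, and let $[n]$ be the only block besides the singletons. A Gaussian weight $\phi_{[n]}$ gives
Theorem \ref{bg}. For a strictly positive Curie--Weiss measure with interactions of any order, the negative lattice
condition says precisely that $\phi_{[n]}$ is log-concave. So the three-body theorem of \cite{BG13} and its analogues
of higher order belong to this one-block case.

(ii) For $d=1$, measures built along a tree in this way were considered by Pemantle \cite{P00} as candidates for
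negative association. The blocks $[1],[2],\dots,[n]$ give the steps of a simple random walk conditioned to stay
between two arbitrary barriers.}

\medskip
For pair interactions we obtain a full classification. Let $J_{ij}=J_{ji}$ be real numbers, and consider
\begin{equation}\label{ising-def}
\mu(\sigma)=\frac1Z\exp\Big(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i\Big),
\qquad\sigma\in\{-1,+1\}^n .
\end{equation}

\begin{thm}\label{ising}
The measure \eqref{ising-def} is BK for all $\beta>0$ and all $h\in\R^n$ if and only if $J_{ij}\le0$ for all
$i\ne j$ and
\begin{equation}\label{ultra}
|J_{ij}|\ge\min(|J_{ik}|,|J_{jk}|)\quad\text{for all distinct } i,j,k .
\end{equation}
\end{thm}

Besides the Curie--Weiss model, this covers Dyson's hierarchical model with antiferromagnetic sign, and the
one-dimensional Coulomb interaction $J_{ij}=-\min(i,j)$.

\subsubsection{Flows in networks}

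The tree behind Theorem \ref{laminar} can be replaced by any graph, and the conclusion can be strengthened. We say
that a measure $\nu$ on $\N^n$ satisfies the {\em additive BK inequality} if
\begin{equation}\label{additive}
\nu(A+B)\le\nu(A)\,\nu(B)\quad\text{for all increasing }A,B\subset\N^n,
\end{equation}
where $A+B=\{a+b:a\in A,\ b\in B\}$. Here the two events may share a coordinate by dividing its value between them.
This form goes back to \cite{BK85}, where it was proved for independent `new better than used' variables.

Let $G$ be a finite directed multigraph without loops, with edge set $E$ and a weight $\phi_e$ on each edge.
Prescribe the net outflow at every vertex. Choose an integer flow $x\in\Z^E$ with these net outflows, with
probability proportional to $\prod_e\phi_e(x_e)$.

\begin{thm}\label{flows}
Let $1,\dots,n$ be distinct edges that point to the same vertex. Then the law of $(x_1,\dots,x_n)$ is BK. If these
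$n$ variables are non-negative, their law also satisfies \eqref{additive}.
\end{thm}

\noindent{\bf Remarks:}
{\em (i) Drop independent balls, each with its own distribution, into $n$ urns, and condition the number of balls in
each urn to lie in a given interval. This is a flow from the balls through the urns to a sink. Hence the occupation
numbers satisfy \eqref{bk} for increasing events, as well as \eqref{additive}. Conditional negative association for
urns was proved by Kahn and Neiman \cite{KN10} for identically distributed balls, and by Chan \cite{C25} for the
occupation indicators with general balls.

(ii) In a bipartite graph, let each left vertex send one unit to a sink, either directly or through a neighbour, and
let each right vertex pass at most one unit. The flows into the sink record the unmatched left vertices and the
matched right vertices of a random matching. This gives the inequality of \cite{Me20}.

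(iii) The theorem also applies to a column of a uniform contingency table with given margins, and to the
neighbourhood of a vertex in a uniform subgraph, with prescribed degrees, of a bipartite graph.}

\subsubsection{General convex interactions}

Let $E$ be a finite set and let $\La$ be a lattice, by which we mean a subgroup of $\Z^E$.

\begin{defn}
A {\em $\La$-measure} is a probability measure of the form
\begin{equation}\label{la-def}
\mu(x)=\frac1Z\prod_{e\in E}\phi_e(x_e),\qquad x\in X,
\end{equation}
where $X\subset\Z^E$ is a coset of $\La$ and the $\phi_e$ are weights. Its support is denoted by $\Om$.
\end{defn}

For example, consider bounded integer spins with energy $\sum_e F_e(\ell_e(\om))$, where the $F_e$ are convex and the
$\ell_e$ are integer linear forms, among them the coordinates. This is a $\La$-measure for
$\La=\{(\ell_e(\om))_{e\in E}:\om\in\Z^n\}$.

For $v,w\in\Z^E$ we write $w\sqsubseteq v$ if every $w_e$ lies between $0$ and $v_e$, endpoints included. A non-zero
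$v\in\La$ is {\em primitive} if the only $w\in\La$ with $w\sqsubseteq v$ are $0$ and $v$. The set $\calG$ of primitive
vectors is the Graver basis of $\La$ \cite{Gr75}. It is symmetric, and it is finite by Dickson's lemma. We now
observe some of the coordinates, labelled $1,\dots,n$, and sum out the others.

\begin{thm}\label{criterion}
Let $\La\subset\Z^E$ be a lattice and let $[n]\subset E$. The following are equivalent.
\begin{itemize}
\item[(a)] No primitive vector has two negative entries among the coordinates $1,\dots,n$.
\item[(b)] Under every $\La$-measure, the law of $(x_1,\dots,x_n)$ is BK.
\item[(c)] Under every $\La$-measure, ${\rm Cov}(x_i,x_j)\le0$ for all distinct $i,j\in[n]$.
\end{itemize}
Moreover, the following are equivalent.
\begin{itemize}
\item[(a$'$)] Every primitive vector satisfies $\sum_{i\in[n]}\max(-v_i,0)\le1$.
\item[(b$'$)] Under every $\La$-measure for which $x_1,\dots,x_n$ are non-negative, their law satisfies
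\eqref{additive}.
\end{itemize}
\end{thm}

In (b) the law is viewed on $S^n$, where $S\subset\Z$ is any finite set containing all the values taken.

\medskip\noindent{\bf Remark:}
{\em One would also like to know whether every strongly Rayleigh measure \cite{BBL09} is BK. We have not been able to
decide this, and neither class contains the other. The uniform measure on
$\{\om\in\{0,1\}^4:1\le\sum_i\om_i\le3\}$ is covered by Theorem \ref{laminar}. It is not strongly Rayleigh, since
$4z+6z^2+4z^3$ has non-real zeros. In the other direction, assume (a), and let $x,x'$ be independent samples of a
$\La$-measure whose first $n$ coordinates take values in $\{0,1\}$. Given $x+x'=s$, the law of $x$ is a $\La$-measure
with mean $s/2$. So, given that $x_i+x_i'=1$ for all $i\in[n]$, the event $x_1=x_2=1$ has probability at most $1/4$.
For two disjoint edges in the uniform spanning tree of $K_4$ this probability is $1/3$.}

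\subsubsection{An inequality for arbitrary events}

Without condition (a) there is still an inequality, and it holds for all events. Let $\mu$ be a $\La$-measure. We say
that $K,L\subset E$ are {\em separated at} $x\in\Om$ if every primitive $v$ with $x+v\in\Om$ vanishes on $K$ or
vanishes on $L$. For $A,B\subset\Om$, with cylinders taken inside $\Om$, put
$$A\diamond B=\{x\in\Om:[x]_K\subset A\text{ and }[x]_L\subset B\text{ for some $K,L$ separated at }x\}.$$

\begin{thm}\label{separated}
For every lattice $\La$, every $\La$-measure $\mu$ and all $A,B\subset\Om$,
$$\mu(A\diamond B)\le\mu(A)\,\mu(B).$$
\end{thm}

This contains Theorem \ref{bkr}. Indeed, encode $\om\in S^n$ by $x_{i,s}=1_{\{\om_i=s\}}$. A product measure then
becomes a $\La$-measure for the lattice $\{v:\sum_s v_{i,s}=0\text{ for all }i\}$, and each primitive vector of this
lattice involves a single index $i$. Here is another special case.

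\begin{cor}\label{ferro}
Let $G$ be a graph on $[n]$, and let $\mu$ be the measure on $\{0,\dots,d\}^n$ proportional to
$\prod_i\phi_i(\om_i)\prod_{ij}\phi_{ij}(\om_i-\om_j)$, where the second product is over the edges of $G$ and all
factors are weights. For $A,B\subset\{0,\dots,d\}^n$, let $C$ be the set of $\om$ for which there are
$K,L\subset[n]$ such that $[\om]_K\subset A$, $[\om]_L\subset B$, and $\om$ takes both values $0$ and $d$ on every
path from $K$ to $L$. Then $\mu(C)\le\mu(A)\mu(B)$.
\end{cor}

\begin{proof}
Use the lattice given by the forms $\om_i$ and $\om_i-\om_j$, and identify its elements with functions $v$ on $[n]$.
If $U$ is a connected component of $\{v>0\}$, then $1_U\sqsubseteq v$, in the edge coordinates as well. So every
primitive vector is $\pm1_U$ with $U$ connected. If $\om+1_U\in\Om$, then $\om$ omits the value $d$ on $U$. If
$\om-1_U\in\Om$, it omits the value $0$ there. In either case $U$ cannot meet both $K$ and $L$. Thus $K$ and $L$ are
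separated, and Theorem \ref{separated} applies.
\end{proof}

For $d=1$ this is the cluster-disjointness inequality of \cite{BG13} for the Ising ferromagnet.

\section{General framework}\label{sect-general}

\subsection{Routes and a general form of disjoint occurrence}

Let $\mu$ be a $\La$-measure. Its support $\Om$ is the intersection of a coset of $\La$ with a box. We write
$\|\cdot\|$ for the $\ell^1$ norm and $N$ for the diameter of $\Om$ in this norm.

A sequence $v^1,\dots,v^r$ in $\Z^E$ is {\em conformal} if $\|\sum_j v^j\|=\sum_j\|v^j\|$. Equivalently, there is no
coordinate in which one term is positive and another is negative. A {\em route} from $x\in\Om$ is a conformal sequence
of primitive vectors whose {\em endpoint} $x+\sum_j v^j$ lies in $\Om$. The sequence may be empty and may contain
repetitions. A route has at most $N$ terms.

\begin{lem}\label{routes}
For all $x,y\in\Om$ there is a route from $x$ with endpoint $y$. Every subsequence of a route from $x$ is a route
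from $x$.
\end{lem}

\begin{proof}
A non-zero $v\in\La$ that is not primitive is the sum of two shorter vectors of $\La$ whose norms add up to $\|v\|$.
The first assertion follows by induction on the norm. The endpoint of a subsequence lies in the coset, and
coordinatewise between $x$ and the original endpoint. Hence it lies in $\Om$.
\end{proof}

Fix a map $\tau$ from $\calG$ to a finite set $I$, and call $\tau(v)$ the {\em type} of $v$. For $k\in\N^I$, let
$R(x,k)$ be the set of endpoints of those routes from $x$ that have at most $k_i$ terms of type $i$, for each $i\in I$.
A pair $k,l\in\N^I$ is {\em sufficient at} $x$ if, for each $i$, no route from $x$ has more than $k_i+l_i$ terms of
type $i$. For a given $i$ this is automatic when $k_i+l_i\ge N$. For $A,B\subset\Om$ define
$$A\boxminus B=\{x\in\Om: R(x,k)\subset A\text{ and }R(x,l)\subset B\text{ for some $k,l$ sufficient at }x\}.$$
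This set depends on the weights only through $\Om$.

\begin{thm}\label{general}
For every lattice $\La$, every $\La$-measure $\mu$, every map $\tau$ and all $A,B\subset\Om$,
$$\mu(A\boxminus B)\le\mu(A)\,\mu(B).$$
\end{thm}

We prove this for uniform measures in Section \ref{sect-uniform}, and pass to general weights in Section
\ref{sect-weights}.

Several ingredients have a history. Bounding disjoint occurrence by exhibiting one linearly independent vector for each
configuration is Reimer's idea \cite{R00}. Lemma \ref{potential} is a form of Kantorovich duality, and our use of it
is modelled on Klartag's needle decomposition \cite{K17}. The invariance of an extremal subspace, used in Lemma
\ref{upper}, is familiar from Harder--Narasimhan filtrations and from Hamidoune's theory of atoms; see \cite{BL25} for
a version for group representations. Intersections with a generic translate are studied for homogeneous ideals in
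\cite{CM13}.

\subsection{Uniform measures}\label{sect-uniform}

In this section every weight is the indicator of an interval, so that $\mu$ is uniform on $\Om$. Put
$\theta=|B|/|\Om|$. We have to prove that
\begin{equation}\label{count}
|A\boxminus B|\le\theta|A| .
\end{equation}

Call $u:\Om\to\R$ {\em Lipschitz} if $u(y)-u(x)\le\|y-x\|$ for all $x,y\in\Om$. Given such a $u$, write $x\preceq y$
when equality holds. Call $U\subset\Om$ {\em closed} if $x\in U$ and $x\preceq y$ imply $y\in U$.

\begin{lem}\label{potential}
There is a Lipschitz function $u$ such that $|U\cap B|\le\theta|U|$ for every closed set $U$.
\end{lem}

\begin{proof}
The sum $\sum_x u(x)(\theta-1_B(x))$ does not change when a constant is added to $u$. By compactness it therefore has
a maximum over Lipschitz functions. Let $u$ be a maximizer and let $U$ be closed. Replacing $u$ by
$u-\varepsilon1_U$ increases $u(y)-u(x)$ only if $x\in U$ and $y\notin U$, and for such pairs the Lipschitz inequality
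is strict. So $u-\varepsilon1_U$ is Lipschitz for small $\varepsilon>0$. Maximality gives
$\theta|U|-|U\cap B|\ge0$.
\end{proof}

Fix this $u$. Let $H$ be the real vector space with basis $(\de_x)_{x\in\Om}$. For $U\subset\Om$, let $H_U$ be the
span of the $\de_x$ with $x\in U$. For $v\in\La$ define a linear map on $H$ by
$$T_v\de_x=\begin{cases}\de_{x+v},&\text{if }x+v\in\Om\text{ and }x\preceq x+v,\\ 0,&\text{otherwise.}\end{cases}$$

\begin{lem}\label{algebra}
We have $T_vT_w=T_{v+w}$ if $v,w$ are conformal, and $T_vT_w=0$ otherwise. In particular the maps $T_v$ commute.
\end{lem}

\begin{proof}
If $T_vT_w\de_x\ne0$, then
$$\|v\|+\|w\|=u(x+v+w)-u(x)\le\|v+w\|.$$
So $v,w$ are conformal, and $T_vT_w\de_x=\de_{x+v+w}=T_{v+w}\de_x$.

Conversely, let $v,w$ be conformal and suppose that $T_{v+w}\de_x\neq0$. The point $x+w$ lies in the coset and
coordinatewise between $x$ and $x+v+w$, so it is in $\Om$. The increments $u(x+w)-u(x)$ and $u(x+v+w)-u(x+w)$ are at
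most $\|w\|$ and $\|v\|$ respectively, and their sum is $\|v\|+\|w\|$. So both bounds are attained, and
$T_vT_w\de_x\ne0$.
\end{proof}

For $v\ne0$, the map $T_v$ sends $\de_x$ to zero or to some $\de_y$ with $u(y)>u(x)$. Linear combinations of these
maps are therefore nilpotent. Hence
$$g(c)=\exp\Big(\sum_{v\in\calG}c_vT_v\Big),\qquad c\in\R^{\calG},$$
depends polynomially on $c$. By Lemma \ref{algebra}, $g(c)g(c')=g(c+c')$. The next two lemmas bound the dimension of
$H_A\cap g(c)H_B$ from below and from above.

\begin{lem}\label{lower}
For every $c$, we have $\dim(H_A\cap g(c)H_B)\ge|A\boxminus B|$.
\end{lem}

\begin{proof}
We first recall the Pad\'e approximation of the exponential. For $a,b\in\N$ put
$$p(j)=\prod_{s=1}^{b}\frac{a+s-j}{a+s},\qquad P_{a,b}(z)=\sum_{j=0}^{a}p(j)\frac{z^j}{j!}.$$
Then $P_{a,b}(0)=1$. The polynomial $p$ has degree $b$ and vanishes at $a+1,\dots,a+b$. So for $m\le a+b$ the
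coefficient of $z^m$ in $e^{-z}P_{a,b}(z)$ is
$$\frac1{m!}\sum_{j=0}^m(-1)^{m-j}\binom mj p(j).$$
The sum is an $m$-th difference of $p$, and it vanishes if $m>b$. Thus there is a polynomial $Q_{a,b}$ of degree at
most $b$ with
\begin{equation}\label{pade}
e^{-z}P_{a,b}(z)=Q_{a,b}(z)+O(z^{a+b+1}).
\end{equation}

Let $\xi_i=\sum_{v:\tau(v)=i}c_vT_v$, so that $g(c)=\prod_{i\in I}e^{\xi_i}$. By Lemma \ref{algebra}, if
$v^1,\dots,v^r$ are primitive and $T_{v^1}\cdots T_{v^r}\de_x\ne0$, then $v^1,\dots,v^r$ is a route from $x$, and this
vector is the basis vector of its endpoint.

For each $x\in A\boxminus B$, choose $k,l$ as in the definition of $A\boxminus B$, and put
$$t_x=\prod_{i\in I}P_{k_i,l_i}(\xi_i)\,\de_x .$$
The $i$-th factor has degree at most $k_i$, so $t_x\in H_{R(x,k)}\subset H_A$. Since $k,l$ is sufficient at $x$, we
have $\xi_i^{k_i+l_i+1}\de_x=0$ for all $i$. The $\xi_i$ commute, so \eqref{pade} gives
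$$g(c)^{-1}t_x=\prod_{i\in I}Q_{k_i,l_i}(\xi_i)\,\de_x\in H_{R(x,l)}\subset H_B .$$
Hence $t_x\in H_A\cap g(c)H_B$. Finally, $t_x-\de_x$ is a combination of vectors $\de_y$ with $u(y)>u(x)$. So the
vectors $t_x$, $x\in A\boxminus B$, are linearly independent.
\end{proof}

\begin{lem}\label{upper}
There is a $c$ such that $\dim(H_A\cap g(c)H_B)\le\theta|A|$.
\end{lem}

\begin{proof}
For a linear subspace $Y\subset H$ put
$$\rho(Y)=\min_c\,\dim(Y\cap g(c)H_B),\qquad \Phi(Y)=\rho(Y)-\theta\dim Y .$$
We show that $\Phi(Y)\le0$ for all $Y$. The lemma is the case $Y=H_A$.

Form a matrix whose columns are a basis of $Y$ and the vectors $g(c)\de_y$, $y\in B$. The dimension of
$Y\cap g(c)H_B$ equals $\dim Y+|B|$ minus the rank of this matrix, and the entries of the matrix are polynomials in
$c$. So the minimum defining $\rho(Y)$ is attained at every $c$ outside the zero set of some non-zero polynomial.
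In particular, given subspaces $Y$ and $Y'$, a single $c$ attains the minimum for both $Y\cap Y'$ and $Y+Y'$.
With $M=g(c)H_B$ we get
\begin{align*}
\rho(Y)+\rho(Y')&\le\dim(Y\cap M)+\dim(Y'\cap M)\\
&=\dim(Y\cap Y'\cap M)+\dim\big((Y\cap M)+(Y'\cap M)\big)\\
&\le\rho(Y\cap Y')+\rho(Y+Y').
\end{align*}
Consequently $\Phi(Y)+\Phi(Y')\le\Phi(Y\cap Y')+\Phi(Y+Y')$. The function $\Phi$ takes finitely many values, and by
this inequality the sum of two maximizers is a maximizer. Hence there is a unique maximizer $Y^*$ of largest
dimension. Every invertible linear map that preserves $\Phi$ maps $Y^*$ onto itself.

We use two kinds of such maps. First, choose $a\in\R^E$ such that the numbers $a\cdot x$, $x\in\Om$, are distinct,
and let $D\de_x=e^{a\cdot x}\de_x$. We have $DH_B=H_B$ and $DT_vD^{-1}=e^{a\cdot v}T_v$. So conjugation by $D$
permutes the maps $g(c)$, and $D$ preserves $\Phi$. Since $D$ has distinct eigenvalues, it follows that $Y^*=H_U$ for
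some $U\subset\Om$.

Second, the maps $g(c)$ form a group, so each of them preserves $\Phi$. Thus $g(c)H_U=H_U$ for all $c$.
Differentiating at $c=0$ gives $T_vH_U\subset H_U$ for all primitive $v$. If $x\in U$ and $x\preceq y$, then
$\de_y=T_{y-x}\de_x$. By Lemmas \ref{routes} and \ref{algebra}, $T_{y-x}$ is a product of maps $T_v$ with $v$
primitive. So $y\in U$, and $U$ is closed.

For every $c$ we now have $H_U\cap g(c)H_B=g(c)(H_U\cap H_B)$. By Lemma \ref{potential},
$$\max_Y\Phi(Y)=\Phi(H_U)=|U\cap B|-\theta|U|\le0. \qedhere$$
\end{proof}

Lemmas \ref{lower} and \ref{upper} together give \eqref{count}.

\subsection{General weights}\label{sect-weights}

Call a class $\calW$ of weights {\em good} if it contains the indicators of all non-empty finite intervals, and if
Theorem \ref{general} holds, for all index sets, lattices, cosets and maps $\tau$, whenever the weights are taken from
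$\calW$. We have just shown that the class $\calW_0$ of interval indicators is good.

Let $\calW'$ consist of the weights which, on their support, are pointwise limits of functions of the form
$$\kappa\prod_{j=1}^r\big(\psi_{j,1}*\cdots*\psi_{j,d_j}\big),\qquad \kappa>0,\quad d_j\ge1,\quad\psi_{j,s}\in\calW,$$
where $*$ denotes convolution. Note that $\calW\subset\calW'$.

\begin{lem}\label{lift}
If $\calW$ is good, then so is $\calW'$.
\end{lem}

\begin{proof}
Let $S_e$ be the support of $\phi_e\in\calW'$. The approximating functions are eventually positive on $S_e$.
Restricting them to $S_e$ therefore gives measures that converge to $\mu$, have the same support $\Om$, and define
the same event $A\boxminus B$. So it suffices to prove the inequality for a measure \eqref{la-def} in which
$$\phi_e=1_{S_e}\prod_j\big(\psi_{e,j,1}*\cdots*\psi_{e,j,d_{e,j}}\big),\qquad\psi_{e,j,s}\in\calW,$$
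and $\phi_e$ is positive on $S_e$.

Introduce new coordinates $(e,j,s)$ with weights $\psi_{e,j,s}$, and give the old coordinate $e$ the weight $1_{S_e}$.
Let $\tilde\La$ and $\tilde X$ consist of the integer vectors $(x,y)$, with $x\in\La$ and $x\in X$ respectively, such
that
$$\sum_s y_{e,j,s}=x_e\quad\text{for all $e$ and $j$.}$$
Then $\tilde X$ is a coset of the lattice $\tilde\La$. We obtain a $\tilde\La$-measure $\tilde\mu$ with weights in
$\calW$ and support $\tilde\Om$, say. Its image under the projection $\pi:\tilde\Om\to\Om$, $(x,y)\mapsto x$, is
$\mu$.

We claim that if $(v,y)$ is primitive in $\tilde\La$, then $v$ is zero or primitive in $\La$. Otherwise there is a
$v'\in\La\setminus\{0,v\}$ with $v'\sqsubseteq v$. For each pair $(e,j)$, walk from $0$ to the vector
$(y_{e,j,s})_s$ by unit steps along a shortest path. The sum of the coordinates moves from $0$ to $v_e$ in unit steps,
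so at some point it equals $v'_e$. Stopping there defines $y'\sqsubseteq y$ with $(v',y')\in\tilde\La$. This
contradicts the primitivity of $(v,y)$, and proves the claim.

Give a primitive vector $(v,y)$ the type $\tau(v)$ if $v\ne0$, and a new type $\circ$ if $v=0$. After its zero terms
are deleted, the projection of a route from $(x,y)\in\tilde\Om$ is a route from $x$, with the same number of terms of
each old type. Suppose that $k,l$ show that $x\in A\boxminus B$. Extend them by $k_\circ={\rm diam}\,\tilde\Om$ and
$l_\circ=0$. The extended pair is sufficient at $(x,y)$, and shows that $(x,y)\in\pi^{-1}A\boxminus\pi^{-1}B$.
Since $\calW$ is good,
$$\mu(A\boxminus B)\le\tilde\mu(\pi^{-1}A\boxminus\pi^{-1}B)\le\tilde\mu(\pi^{-1}A)\,\tilde\mu(\pi^{-1}B)
=\mu(A)\mu(B). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{lift}, it is enough to show that $(\calW_0')'$ contains every weight.

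The convolution of $a$ copies of $1_{\{0,1\}}$ and $b$ copies of $1_{\{-1,0\}}$ is $m\mapsto\binom{a+b}{b+m}$. The
ratio of its values at $m+1$ and $m$ is $(a-m)/(b+m+1)$, which tends to $\lambda$ if $a,b\to\infty$ with
$a/b\to\lambda$. So, for each $\lambda>0$, the class $\calW_0'$ contains the restriction of $m\mapsto\lambda^m$ to any
finite interval.

Next let $0<q<1$ and $j\in\Z$. Convolve the restriction of $m\mapsto q^m$ to $[0,t]$ with the indicator of $[j-t,j]$.
As $t\to\infty$, the value of this convolution at $m$ tends to
$$\sum_{s\ge(m-j)^+}q^s=\frac{q^{(m-j)^+}}{1-q}.$$

Finally, let $\phi$ be a weight with support $[a,b]$. The case $a=b$ is trivial. Otherwise the ratios
$r_j=\phi(j+1)/\phi(j)$, $a\le j<b$, are positive and non-increasing, and
$$\phi(m)=\phi(a)\,r_a^{\,m-a}\prod_{a<j<b}\Big(\frac{r_j}{r_{j-1}}\Big)^{(m-j)^+},\qquad a\le m\le b .$$
Each non-constant factor is of one of the two kinds just treated. Hence $\phi\in(\calW_0')'$.
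\end{proof}

\section{Choice of types, and proofs of Theorems \ref{criterion} and \ref{separated}}\label{sect-lattice}

\subsection{Proof of Theorem \ref{criterion} from Theorem \ref{general}}

Write $\hat x=(x_1,\dots,x_n)$. We identify an event for $\hat x$ with its preimage in $\Om$. Note that (a$'$) implies
(a). Under (a) we take $I=\{0,1,\dots,n\}$. We put $\tau(v)=i$ if $i\in[n]$ and $v_i<0$, and $\tau(v)=0$ if there is no
such $i$. Then only vectors of type $i$ decrease the coordinate $i$.

\medskip\noindent{\em (a) implies (b).}
Let $A,B$ be increasing, and let $x\in\Om$ satisfy $[\hat x]_K\subset A$ and $[\hat x]_L\subset B$, with $K$ and $L$
disjoint. Put $(k_i,l_i)=(0,N)$ for $i\in K$, and $(k_i,l_i)=(N,0)$ for $i\in I\setminus K$. This pair is sufficient at
$x$. If $y\in R(x,k)$, then $y_i\ge x_i$ for all $i\in K$. So $\hat y$ dominates an element of $[\hat x]_K$, and lies in
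$A$. Likewise, if $y\in R(x,l)$, then $y_i\ge x_i$ for all $i\in L$, and $\hat y\in B$. Hence $x\in A\boxminus B$, and
Theorem \ref{general} gives \eqref{bk}.

\medskip\noindent{\em (b) implies (c).}
Whenever the events $\{x_i\ge s\}$ and $\{x_j\ge t\}$ both occur, they occur disjointly. So their indicators have
non-positive covariance. The sum of these covariances over $s,t\in\Z$ is ${\rm Cov}(x_i,x_j)$.

\medskip\noindent{\em (c) implies (a).}
Let $v$ be primitive. Take $X=\La$, and let $\phi_e$ be the indicator of the interval with endpoints $0$ and $v_e$.
Then $\mu$ is uniform on $\{0,v\}$, and ${\rm Cov}(x_i,x_j)=v_iv_j/4$.

\medskip\noindent{\em (a$'$) implies (b$'$).}
Let $A,B\subset\N^n$ be increasing, and let $x\in\Om$ satisfy $\hat x=a+b$ with $a\in A$ and $b\in B$. Put
$(k_i,l_i)=(b_i,a_i)$ for $i\in[n]$, and $(k_0,l_0)=(N,0)$. By (a$'$) and conformality, a route with $m\ge1$ terms of
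type $i\in[n]$ decreases the coordinate $i$ by exactly $m$. That coordinate is non-negative at the endpoint, so
$m\le x_i=k_i+l_i$. Thus the pair is sufficient at $x$. Moreover, $\hat y\ge\hat x-b=a$ for $y\in R(x,k)$, and
$\hat y\ge b$ for $y\in R(x,l)$. Hence $x\in A\boxminus B$, and Theorem \ref{general} gives \eqref{additive}.

\medskip\noindent{\em (b$'$) implies (a$'$).}
Let $v$ be primitive, and put $x_e=\max(-v_e,0)$. The uniform measure on $\{x,x+v\}$ is a $\La$-measure with
non-negative coordinates. If $\sum_{i\in[n]}x_i\ge2$, write $\hat x=a+b$ with $a,b\in\N^n\setminus\{0\}$, and take
$A=a+\N^n$ and $B=b+\N^n$. The vectors $x$ and $x+v$ have disjoint supports. So each of $A$, $B$ and $A+B$ has
probability $1/2$, which contradicts \eqref{additive}. \qed

\subsection{Proof of Theorem \ref{separated} from Theorem \ref{general}}

Take $I=\calG$, and let $\tau$ be the identity. Let $x\in A\diamond B$, with sets $K,L$ as in the definition. Put
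$(k_v,l_v)=(N,0)$ if $v$ vanishes on $K$, and $(k_v,l_v)=(0,N)$ otherwise. This pair is sufficient at $x$, and
$R(x,k)\subset[x]_K\subset A$.

By Lemma \ref{routes}, each term $v$ of a route from $x$ satisfies $x+v\in\Om$. If such a term does not vanish on $K$,
then by separation it vanishes on $L$. So $R(x,l)\subset[x]_L\subset B$. Thus $A\diamond B\subset A\boxminus B$, and
Theorem \ref{general} applies. \qed

\section{Circulations, and proofs of Theorems \ref{laminar}--\ref{flows}}\label{sect-networks}

\subsection{Proof of Theorem \ref{flows} from Theorem \ref{criterion}}

The flows with the prescribed net outflows form a coset of the lattice $\La$ of integer circulations. Let $v\in\La$ be
non-zero. Delete the edges with $v_e=0$ and reverse those with $v_e<0$. In the resulting graph, every vertex with an
incoming edge has an outgoing edge, so there is a simple directed cycle. Its signed indicator $w$ belongs to $\La$ and
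satisfies $w\sqsubseteq v$.

Hence every primitive vector is the signed indicator of a simple cycle. Such a cycle leaves the common head of the
edges $1,\dots,n$ at most once, so it traverses at most one of them backwards. Conditions (a$'$) and (a) of Theorem
\ref{criterion} therefore hold. \qed

\subsection{Proof of Theorem \ref{laminar} from Theorem \ref{flows}}

Let $\calL$ be laminar. We may assume that $[n]\in\calL$, by adding it with the weight $1_{[0,nd]}$ if necessary. Take
the members of $\calL$ as vertices, together with one more vertex $o$. The parent of $W\neq[n]$ is the smallest member
of $\calL$ that strictly contains $W$, and the parent of $[n]$ is $o$. Draw an edge with weight $\phi_W$ to each $W$
from its parent. For $i\in[n]$, draw an edge labelled $i$, with weight $1_{[0,d]}$, from $\{i\}$ to $o$.

A circulation is determined by its values $\om_i$ on the edges $1,\dots,n$, and these values are arbitrary. Its value
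on the edge into $W$ is $\sum_{i\in W}\om_i$. So, if all net outflows are zero, the flows into $o$ have the law
\eqref{lam-def}. By Theorem \ref{flows} this law is BK.

If $\calL$ is not laminar, there are $W,W'\in\calL$ and sites $i\in W\setminus W'$, $j\in W'\setminus W$ and
$k\in W\cap W'$. Take $\phi_W=\phi_{W'}=1_{\{1\}}$, and $\phi_{\{s\}}=1_{\{0\}}$ for $s\notin\{i,j,k\}$. Let all
remaining weights be $1_{[0,nd]}$. Then $(\om_i,\om_j,\om_k)$ is uniform on $\{(1,1,0),(0,0,1)\}$, and \eqref{bk}
fails for the events $\{\om_i\ge1\}$ and $\{\om_j\ge1\}$. \qed

\subsection{Proof of Theorem \ref{ising} from Theorem \ref{laminar}}

Put $\om_i=(1+\sigma_i)/2$ and $a_{ij}=-4J_{ij}$. The measure \eqref{ising-def} is then proportional to
$$\exp\Big(-\beta\sum_{i<j}a_{ij}\om_i\om_j\Big)\prod_i z_i^{\om_i},\qquad\om\in\{0,1\}^n .$$
For fixed $\beta$, the vector $z$ ranges over $(0,\infty)^n$ as $h$ ranges over $\R^n$.

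Assume that all $a_{ij}\ge0$ and that \eqref{ultra} holds. Let $t_1<\dots<t_r$ be the positive values of the
$a_{ij}$, and let $t_0=0$. By \eqref{ultra}, the relation `$i=j$ or $a_{ij}\ge t_s$' is an equivalence relation. Let
$\mathcal P_s$ be the set of its classes. Each $\mathcal P_{s+1}$ refines $\mathcal P_s$, so these classes and the
singletons form a laminar family. Moreover,
$$\sum_{i<j}a_{ij}\om_i\om_j=\sum_{s=1}^r(t_s-t_{s-1})\sum_{W\in\mathcal P_s}\binom{\sum_{i\in W}\om_i}{2}.$$
Since $m\mapsto\binom m2$ is convex, $\mu$ has the form \eqref{lam-def}. It is BK by Theorem \ref{laminar}.

Conversely, suppose that $\mu$ is BK for all $\beta$ and $z$. Then $\om_1$ and $\om_2$ have non-positive covariance,
and this remains true when some of the other $z_i$ tend to $0$. Put $q_{ij}=e^{-\beta a_{ij}}$. Letting $z_i\to0$ for
all $i\ge3$ gives $q_{12}\le1$, that is, $J_{12}\le0$. Letting $z_i\to0$ for all $i\ge4$ and summing over $\om_3$ gives
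$$q_{12}\,(1+z_3)(1+z_3q_{13}q_{23})\le(1+z_3q_{13})(1+z_3q_{23}).$$
Take $z_3=e^{\beta a}$ with $a=\min(a_{13},a_{23})$. The right side is at most $4$, and the left side is at least
$e^{\beta(a-a_{12})}$. Letting $\beta\to\infty$ shows that $a_{12}\ge a$. The same argument applies to any other
choice of indices, which proves that all $J_{ij}\le0$ and that \eqref{ultra} holds. \qed

\end{document}
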